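\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
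\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{definition}[thm]{\bf Definition}
\numberwithin{equation}{section}

\title{Fisher information of the pressure and global regularity for the compressible Navier--Stokes system without heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two-dimensional Navier--Stokes system for an ideal gas without heat conduction has global strong solutions for data with small energy and arbitrarily large oscillations. This extends the theory of Hoff and of Huang, Li and Xin to non-conducting gases, in an explicit range of adiabatic exponents and viscosity ratios. The result holds on the torus and, in a smaller range, in bounded domains with no-slip walls, where the oscillations may reach the boundary. The proof rests on a dissipation inequality for the Fisher information of the pressure, in which viscous heating absorbs the stretching by the flow. With a logarithmic inequality, we also deduce that for data of any size a singularity can only be a concentration or a cavitation of the density.
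\end{abstract}

\section{Introduction}

This paper deals with the global regularity of a viscous ideal gas that does not conduct heat. Its density $\rho$, velocity $u$ and pressure $P$ satisfy
\begin{equation}\label{eq:NS}
\dot\rho+\rho\Div u=0,\qquad \rho\dot u+\nabla P=\cL u,\qquad \dot P+\gamma P\Div u=(\gamma-1)Q .
\end{equation}
The dot is the material derivative $\p_t+u\cdot\nabla$ and $\gamma>1$ is the adiabatic exponent. The viscous force and the viscous heating are
$$
\cL u=\mu\Delta u+(\mu+\lambda)\nabla\Div u,\qquad Q=2\mu|Du|^2+\lambda(\Div u)^2,\qquad Du=\tfrac12(\nabla u+\nabla u^T),
$$
with constant coefficients $\mu>0$ and $\mu+\lambda>0$. The temperature is proportional to $P/\rho$. The domain $\Omega$ is either the torus $\T^2$, or a smooth bounded connected open subset of $\R^2$ with the no-slip condition
$$
u=0\quad\text{on }\p\Omega .
$$
We want to show that solutions of small energy never develop singularities, even when $\rho$ and $P$ are far from constant.

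\medskip

\textbf{Small energy and large oscillations.} Matsumura and Nishida~\cite{MN} constructed global solutions for heat-conducting gases near a constant state in $H^3$. Hoff~\cite{Hoff95,Hoff97} then built a global theory for discontinuous data of small energy. Huang, Li and Xin~\cite{HLX} proved that smooth barotropic flows of small energy stay smooth, whatever the oscillation of the density and the size of its derivatives. Their theorem was extended to the plane~\cite{LX}, to heat-conducting gases~\cite{HL}, and to bounded domains with slip conditions~\cite{CL}.

The no-slip condition is much less understood. Even for barotropic flows, the known results either stay close to equilibrium~\cite{Per} or put further conditions on the density near the wall~\cite{FL}. Densities that are discontinuous at the wall can lead to ill-posedness~\cite{Ill}.

\medskip

\textbf{Gases without heat conduction.} System~\eqref{eq:NS} is locally well posed~\cite{CK}. Its solutions are global in dimension one~\cite{Li}, and near a constant state in a high Sobolev norm~\cite{DM}. For certain data with vacuum regions, solutions with smooth temperature break down~\cite{Xin,XY}. In the barotropic case a strong solution continues as long as its density is bounded~\cite{SZ,SWZ}. The corresponding criteria for~\eqref{eq:NS} also require a bound on the temperature or on the pressure~\cite{HX,Zhong}.

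To our knowledge, it is open whether the theorem of Huang, Li and Xin holds for~\eqref{eq:NS} in any dimension larger than one, with or without a boundary. The existing proofs meet three obstacles.

\begin{itemize}
\item \textbf{Difficulty 1: The pressure has no maximum principle.} Inertia is negligible at small scales, where $(2\mu+\lambda)\nabla u\approx\nabla^2\Delta^{-1}P$. The source $Q$ is then the square of a singular integral of $P$, and no diffusion acts against it. Quadratic nonlocal equations of this kind can blow up~\cite{CLM}. Smallness of the energy is of no use here, because the reduced equation is invariant under $x\mapsto rx$ at fixed amplitude.

\item \textbf{Difficulty 2: The velocity is not known to be Lipschitz.} The flow stretches $\nabla P$, so the usual estimate of $\|\nabla P\|_{L^2}$ requires $\nabla u\in L^1_tL^\infty_x$. This in turn requires more than $P\in H^1$.

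\item \textbf{Difficulty 3: The density bound is lost at a no-slip wall.} The effective viscous flux $(2\mu+\lambda)\Div u-P$ satisfies no boundary condition. It contains a singular integral of $P$, and the classical argument along trajectories no longer bounds $\rho$.
\end{itemize}

We treat the first two obstacles together, by means of the Fisher information of the pressure,
$$
\cI[P]=\int_\Omega\frac{|\nabla P|^2}{P}\diff x .
$$
The heating increases the denominator, and this produces the dissipation $\int Q|\nabla P|^2/P^2$. This term is quadratic in $Du$, whereas all the dangerous terms are linear in $Du$. After completing squares, what remains is a quadratic form in $(\nabla^2u,\nabla P)$ with constant coefficients, and its sign can be computed. We get around the third obstacle by closing the estimates with $\rho\in L^p$ only.

The factor $1/P$ plays the role of the damped weights of Bresch and Jabin~\cite{BJ}, except that it is supplied by the equation itself. The Fisher information of the temperature was used in thermoelasticity by Bies and Cie\'slak~\cite{BC}, and a Fisher-type functional was combined with a logarithmic inequality for the Keller--Segel system by Elbar~\cite{Elbar}. In these two works the dissipation comes from a diffusion term, which the pressure equation does not have.

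\subsection{Main results}

Set
$$
\nu=2\mu+\lambda,\qquad \alpha=(\gamma-1)\frac{\mu+\lambda}{\nu},\qquad \beta=(\gamma-1)\frac{\mu}{\nu},
$$
so that $\gamma=1+\alpha+\beta$. Our condition on the coefficients involves only $\gamma$ and $\lambda/\mu$.

\begin{definition}\label{def:adm}
If $\Omega=\T^2$, the coefficients are called \emph{admissible} when
\begin{equation}\label{eq:admT}
\frac{(4\alpha-\gamma)^2}{4\alpha}+\frac{(|2\beta-1|+2\beta)^2}{4\beta}<2\gamma .
\end{equation}
If $\Omega$ is a bounded domain, take $\tau>0$, write $p=a+(1+\mu/\nu)b$, and define $q_{11},q_{12},q_{22}$ by the polynomial identity
\begin{equation}\label{eq:q}
\begin{split}
q_{11}a^2+2q_{12}ab+q_{22}b^2={}&\frac{(4\alpha(a+b)-\gamma p)^2}{4\alpha}+\frac{1+\tau}{4\beta}\big(2\beta(a+2b)-p\big)^2\\
&+\frac{1+\tau}{\tau}\,\beta\,(a^2+8ab+8b^2)-2\gamma p(a+b).
\end{split}
\end{equation}
The coefficients are then called \emph{admissible} when, for some $\tau>0$,
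\begin{equation}\label{eq:admD}
q_{11}<0,\qquad q_{22}<0,\qquad q_{12}^2<3q_{11}q_{22}.
\end{equation}
\end{definition}

\begin{remark}
Both conditions are open. The set defined by~\eqref{eq:admT} is convex in $(\alpha,\beta)$. By evaluation at the corners, it contains the two regions
$$
\tfrac75\le\gamma\le3,\ \ -\tfrac12\le\tfrac\lambda\mu\le2\qquad\text{and}\qquad \tfrac32\le\gamma\le3,\ \ -\tfrac23\le\tfrac\lambda\mu\le2 .
$$
It thus includes the monatomic gas with the Stokes relation, $\gamma=5/3$ and $\lambda=-2\mu/3$. It also includes diatomic gases, $\gamma=7/5$, with bulk viscosity $\lambda+2\mu/3$ between $\mu/6$ and $8\mu/3$.

Condition~\eqref{eq:admD} is more restrictive. It holds for example in the following cases.
$$
\begin{array}{ccc|ccc}
\gamma&\lambda/\mu&\tau&q_{11}&q_{12}&q_{22}\\ \hline
5/3&0&7&-185/84&-113/56&-257/336\\
5/3&1&3&-709/432&-175/108&-29/27\\
2&1&3&-55/18&-26/9&-16/9
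\end{array}
$$
\end{remark}

Throughout the paper the initial data satisfy
\begin{equation}\label{eq:data}
\rho_0,P_0\in W^{1,4}(\Omega),\qquad \rho_0,P_0>0\text{ on }\overline\Omega,\qquad u_0\in H^2(\Omega),\qquad u_0=0\text{ on }\p\Omega .
\end{equation}

\begin{definition}
A \emph{strong solution} on $[0,T]$ is a solution of~\eqref{eq:NS} and of the boundary condition, with $\rho,P>0$, such that
\begin{itemize}
\item $\rho,P\in C([0,T];W^{1,4})$,
\item $u\in C([0,T];H^2)\cap L^2(0,T;W^{2,4})$ and $\p_tu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.
\end{itemize}
\end{definition}

Data as in~\eqref{eq:data} generate a unique strong solution on a maximal interval $[0,T_*)$, see Proposition~\ref{prop:local}. Our first result is a dissipation inequality. Its constants depend neither on the solution nor on its bounds.

\begin{thm}[Dissipation of the Fisher information]\label{thm:fisher}
Assume that the coefficients are admissible. There are constants $c,C>0$ and $C_\Omega\ge0$, depending only on $\gamma,\mu,\lambda,\Omega$, such that every strong solution satisfies
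\begin{equation}\label{eq:fisher}
\ddt\cI[P]+c\,\cB\le C\|\rho\dot u\|_{L^2}^2+C_\Omega\|\nabla u\|_{L^2}^2,\qquad \cB:=\|\nabla P\|_{L^2}^2+\|\nabla u\|_{H^1}^2 .
\end{equation}
On the torus one can take $C_\Omega=0$.
\end{thm}

To state the global result, we take $1$ as the reference pressure and introduce the mass and the relative energy
$$
m=\int_\Omega\rho_0\diff x,\qquad \cE_0=\int_\Omega\Big(\frac12\rho_0|u_0|^2+H(P_0)\Big)\diff x,\qquad H(P)=\frac{P-\gamma P^{1/\gamma}}{\gamma-1}+1 .
$$
The function $H$ is strictly convex and $H(1)=H'(1)=0$.

\begin{thm}[Global regularity]\label{thm:global}
Assume that the coefficients are admissible and let $M\ge1$. There exist $\eps,K>0$, depending only on $M,\gamma,\mu,\lambda,\Omega$, with the following property. Suppose that the data satisfy~\eqref{eq:data} and
\begin{equation}\label{eq:M}
m\le M,\qquad \rho_0\le Mm\min\{1,P_0^{1/\gamma}\},\qquad m\|u_0\|_{H^1}^2+\|\sqrt{P_0}\|_{H^1}^2\le M .
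\end{equation}
If $m\,\cE_0\le\eps$, then $T_*=+\infty$ and
$$
\sup_{t\ge0}\Big(\cI[P]+m\|\nabla u\|_{L^2}^2\Big)+\int_0^\infty\cB\diff t\le K .
$$
\end{thm}

\begin{remark}
The second condition in~\eqref{eq:M} says that the density is bounded above and that the specific entropy is bounded below. The threshold $\eps$ does not depend on the norms in~\eqref{eq:data}, on $\sup P_0$, or on the infima of $\rho_0$ and $P_0$.

For example, fix any positive $\rho_0\in W^{1,4}$, any $x_0\in\overline\Omega$ and any $\varphi\in C_c^\infty(\R^2)$ with $\varphi>-1$. The theorem applies to $u_0=0$ and $P_0=1+\varphi((x-x_0)/r)$ when $r$ is small. The amplitude of $\varphi$ is arbitrary, and $x_0$ may lie on the wall.
\end{remark}

The mass can serve as the small parameter instead of the energy. After a change of units this gives a statement for all data.

\begin{corollary}\label{cor:visc}
Let $(\gamma,\mu,\lambda)$ be admissible and let the data satisfy~\eqref{eq:data}. If $N$ is large enough, the strong solution with viscosities $(N\mu,N\lambda)$ is global.
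\end{corollary}

Our last result has no smallness assumption. It shows that neither the temperature nor any derivative can blow up on its own.

\begin{thm}[Nature of the singularities]\label{thm:criterion}
Assume that the coefficients are admissible and that the data satisfy~\eqref{eq:data}. If $T_*<+\infty$, then
$$
\sup_{t<T_*}\big(\|\rho(t)\|_{L^\infty}+\|\rho^{-1}(t)\|_{L^\infty}\big)=+\infty .
$$
\end{thm}

\begin{remark}
We make no claim in dimension three, or for coefficients that are not admissible. The latter include $\gamma$ close to $1$, and $\gamma=7/5$ with zero bulk viscosity.
\end{remark}

\textbf{Structure of the paper.} In Section~\ref{sect:fisher} we differentiate $\cI[P]$ and bound the result by a quadratic form. We determine the sign of this form on the torus, in the half-plane and in a bounded domain, which gives Theorem~\ref{thm:fisher}. In Section~\ref{sect:global} we recall the classical estimates for the velocity, and we pass from $H^1$ to $W^{1,4}$ bounds with a logarithmic inequality. We then prove Theorem~\ref{thm:global}, Corollary~\ref{cor:visc} and Theorem~\ref{thm:criterion}.

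\medskip

\textbf{Notations.} From now on $\|\cdot\|_p$ is the norm of $L^p$ and $\langle\cdot,\cdot\rangle$ is the real scalar product of $L^2$. Integrals without a domain are over $\Omega$. Conditions on $\p\Omega$ are void on the torus. The letters $c,C$ denote positive constants that may change from line to line.

We identify vectors with complex numbers and set $\p=\frac12(\p_1-i\p_2)$ and $\bar\p=\frac12(\p_1+i\p_2)$. A dot between two vectors is the Euclidean product, and juxtaposition is the complex product. We write
$$
d=\Div u,\qquad S=2\bar\p u=(\p_1u_1-\p_2u_2)+i(\p_1u_2+\p_2u_1),\qquad h[u]=4\bar\p^2u .
$$
Then $2|Du|^2=d^2+|S|^2$ and $Q=(\mu+\lambda)d^2+\mu|S|^2$.

\section{Dissipation of the Fisher information}\label{sect:fisher}

Dividing $\rho,P,\mu,\lambda$ by $\nu$ changes neither the system nor $\alpha$ and $\beta$. In this section we may therefore assume that $\nu=1$. Then
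\begin{equation}\label{eq:heating}
(\gamma-1)Q=\alpha d^2+\beta|S|^2,\qquad \cL u=\mu\Delta u+(1-\mu)\nabla d .
\end{equation}

\begin{lemma}[Fisher identity]\label{lem:identity}
For a strong solution, with $g=\nabla P$,
\begin{equation}\label{eq:identity}
\ddt\cI[P]=\int\Big(-\gamma d\,\frac{|g|^2}{P}-\frac{\Real(\bar Sg^2)}{P}-2\gamma\,g\cdot\nabla d+2(\gamma-1)\frac{g\cdot\nabla Q}{P}-(\gamma-1)Q\frac{|g|^2}{P^2}\Big)\diff x .
\end{equation}
\end{lemma}

\begin{proof}
The gradient of the pressure equation is
\begin{equation}\label{eq:g}
\dot g_j=-\p_ju\cdot g-\gamma d\,g_j-\gamma P\,\p_jd+(\gamma-1)\p_jQ .
\end{equation}
The right-hand side belongs to $L^1_tL^4_x$ and $u\in L^2_tW^{1,\infty}_x$. Hence the chain rule holds along almost every trajectory, and
$$
\ddt\cI[P]=\int\Big(d\,\frac{|g|^2}{P}+\frac{2g\cdot\dot g}{P}-\frac{|g|^2}{P^2}\dot P\Big)\diff x .
$$
We insert~\eqref{eq:g}, the equation for $\dot P$, and the identity $2\,g\cdot Du\,g=d|g|^2+\Real(\bar Sg^2)$. The coefficient of $d|g|^2/P$ is $1-1-2\gamma+\gamma=-\gamma$, and the other terms are those in~\eqref{eq:identity}.
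\end{proof}

The last term of~\eqref{eq:identity} allows us to remove all the factors $d/P$ and $S/P$.

\begin{lemma}\label{lem:squares}
For a strong solution, $\ddt\cI[P]\le\cQ[u,P]$, where
$$
\cQ[u,P]=\frac{\|4\alpha\nabla d-\gamma\nabla P\|_2^2}{4\alpha}+\frac{\big(\|2\beta\Delta u-\nabla P\|_2+2\beta\|h[u]\|_2\big)^2}{4\beta}-2\gamma\langle\nabla P,\nabla d\rangle .
$$
\end{lemma}

\begin{proof}
At a point where $g\ne0$, set
$$
\omega=\frac{g}{|g|},\qquad a=\frac{d\,|g|}{P}\in\R,\qquad b=\frac{S\,|g|}{P}\in\mathbb C .
$$
By~\eqref{eq:heating}, the integrand in~\eqref{eq:identity} equals
$$
-\alpha a^2+a\,\omega\cdot(4\alpha\nabla d-\gamma g)-\beta|b|^2+\Real\Big(\bar b\,\big(4\beta(\omega\cdot\nabla)S-\omega g\big)\Big)-2\gamma\,g\cdot\nabla d .
$$
We have $\omega\cdot\nabla=\omega\p+\bar\omega\bar\p$, $\p S=\frac12\Delta u$ and $\bar\p S=\frac12h[u]$. Therefore
$$
4\beta(\omega\cdot\nabla)S-\omega g=\omega\,(2\beta\Delta u-g)+2\beta\,\bar\omega\,h[u].
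$$
Maximizing over $a$ and $b$, we bound the integrand by
$$
\frac{|4\alpha\nabla d-\gamma g|^2}{4\alpha}+\frac{\big(|2\beta\Delta u-g|+2\beta|h[u]|\big)^2}{4\beta}-2\gamma\,g\cdot\nabla d .
$$
This bound also holds where $g=0$, since the integrand vanishes there. We integrate and use the triangle inequality in $L^2$.
\end{proof}

It remains to prove a functional inequality, in which time and the positivity of $P$ play no role.

\begin{proposition}\label{prop:coercive}
Assume that the coefficients are admissible. For all $P\in H^1(\Omega)$ and all $u\in H^2(\Omega)$ vanishing on $\p\Omega$,
$$
\cQ[u,P]+c\big(\|\nabla P\|_2^2+\|\nabla u\|_{H^1}^2\big)\le C\|\cL u-\nabla P\|_2^2+C_\Omega\|\nabla u\|_2^2,
$$
with $C_\Omega=0$ on the torus.
\end{proposition}

For the boundary case we first solve $\cL w=\nabla P$ in the half-plane $\HH=\{(x,y):y>0\}$. A hat denotes the Fourier transform in $x$.

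\begin{lemma}\label{lem:half}
Let $P\in H^1(\HH)$ be real. Assume that $\hat P(\xi,\cdot)=0$ for $\xi$ outside a compact subset of $\R\setminus\{0\}$. Then there are real functions $R,G\in H^1(\HH)$ and a vector field $w\in H^2\cap H^1_0(\HH)$ such that
\begin{equation}\label{eq:half1}
P=R+(1+\mu)G,\qquad \Div w=R+G,\qquad \Delta w=\nabla R+2\nabla G .
\end{equation}
In particular $\cL w=\nabla P$. Moreover
\begin{gather}
\|h[w]\|_2^2=\|\nabla R\|_2^2+8\langle\nabla R,\nabla G\rangle+8\|\nabla G\|_2^2,\label{eq:half2}\\
|\langle\nabla R,\nabla G\rangle|\le\frac1{\sqrt3}\|\nabla R\|_2\|\nabla G\|_2 .\label{eq:half3}
\end{gather}
\end{lemma}

\begin{proof}
\underline{Step 1: Construction.} Let $k=|\xi|$ and $\psi_0(y)=e^{-ky}$. Define $(1+\mu)\hat G(\xi,\cdot)$ as the orthogonal projection of $\hat P(\xi,\cdot)$ on $\psi_0$ in $L^2(0,\infty)$, and set $R=P-(1+\mu)G$. Then $G$ is harmonic and
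\begin{equation}\label{eq:orth}
\int_0^\infty\hat R\,\psi_0\diff y=0 .
\end{equation}
Let $\chi\in H^3(\HH)$ solve $\Delta\chi=R$ with $\chi=0$ at $y=0$. Multiplying the equation for $\hat\chi$ by $\psi_0$ and using~\eqref{eq:orth}, we find that $\p_y\chi=0$ at $y=0$ as well. Let $\Gamma$ be the harmonic function given by $\hat\Gamma=-\hat G/k$, so that $\p_y\Gamma=G$. The field
$$
w=\nabla\chi+y\nabla\Gamma
$$
vanishes at $y=0$ and satisfies~\eqref{eq:half1}. The identity $\cL w=\nabla P$ follows from~\eqref{eq:heating}.

\medskip
\underline{Step 2: Proof of~\eqref{eq:half2}.} Pointwise, $4|\nabla^2w|^2=|4\p^2w|^2+2|\Delta w|^2+|h[w]|^2$. Since $w\in H^2\cap H_0^1(\HH)$, we also have $\|\nabla^2w\|_2=\|\Delta w\|_2$. Hence
$$
\|h[w]\|_2^2=2\|\Delta w\|_2^2-\|4\p^2w\|_2^2 .
$$
We apply $4\bar\p$ to $\Div w=\p w+\overline{\p w}$ and obtain $\overline{4\p^2w}=2\nabla\Div w-\Delta w=\nabla R$. Thus $\|h[w]\|_2^2=2\|\nabla R+2\nabla G\|_2^2-\|\nabla R\|_2^2$, which is~\eqref{eq:half2}.

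\medskip
\underline{Step 3: Proof of~\eqref{eq:half3}.} Fix $\xi$ and consider the Hermitian product
$$
[f_1,f_2]=\int_0^\infty\big(f_1'\overline{f_2'}+k^2f_1\overline{f_2}\big)\diff y .
$$
The function $\psi_1=(1+ky)e^{-ky}$ satisfies $\psi_1'(0)=0$ and $-\psi_1''+k^2\psi_1=2k^2\psi_0$. It follows that $[f,\psi_1]=2k^2\int_0^\infty f\psi_0\diff y$ for every $f\in H^1(0,\infty)$. In particular
$$
[\hat R,\psi_1]=0,\qquad [\psi_0,\psi_1]=k,\qquad [\psi_1,\psi_1]=\tfrac32k .
$$
Since $[\psi_0,\psi_0]=k$, the component of $\psi_0$ orthogonal to $\psi_1$ has squared norm $k-\frac23k=\frac13[\psi_0,\psi_0]$. As $\hat G$ is a multiple of $\psi_0$, we get $|[\hat R,\hat G]|^2\le\frac13[\hat R,\hat R]\,[\hat G,\hat G]$. We conclude by the Plancherel theorem and the Cauchy--Schwarz inequality in $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coercive}]
We write $f=\cL u-\nabla P$.

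\medskip
\underline{Step 1: The torus.} Let $w=\Delta^{-1}\nabla P$. Then $\Delta w=\nabla\Div w=\cL w=\nabla P$, and $\|h[w]\|_2=\|\nabla P\|_2$ by the Plancherel theorem. By~\eqref{eq:admT},
$$
\cQ[w,P]=\Big(\frac{(4\alpha-\gamma)^2}{4\alpha}+\frac{(|2\beta-1|+2\beta)^2}{4\beta}-2\gamma\Big)\|\nabla P\|_2^2=-c\|\nabla P\|_2^2 .
$$
The difference $v=u-w$ solves $\cL v=f$, so $\|\nabla^2v\|_2\le C\|f\|_2$. Consequently
$$
\cQ[u,P]\le\cQ[w,P]+C\|f\|_2\big(\|f\|_2+\|\nabla P\|_2\big),\qquad \|\nabla u\|_{H^1}\le C\big(\|f\|_2+\|\nabla P\|_2\big).
$$
Young's inequality gives the result.

\medskip
\underline{Step 2: The half-plane.} Take $\tau$ as in~\eqref{eq:admD}. By Young's inequality $\cQ\le\cQ_\tau$, where
$$
\cQ_\tau[u,P]=\frac{\|4\alpha\nabla d-\gamma\nabla P\|_2^2}{4\alpha}+\frac{1+\tau}{4\beta}\|2\beta\Delta u-\nabla P\|_2^2+\frac{1+\tau}{\tau}\beta\|h[u]\|_2^2-2\gamma\langle\nabla P,\nabla d\rangle .
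$$
Let $P,R,G,w$ be as in Lemma~\ref{lem:half}. Comparing~\eqref{eq:half1} and~\eqref{eq:half2} with~\eqref{eq:q}, we see that
$$
\cQ_\tau[w,P]=q_{11}\|\nabla R\|_2^2+2q_{12}\langle\nabla R,\nabla G\rangle+q_{22}\|\nabla G\|_2^2 .
$$
By~\eqref{eq:half3} and~\eqref{eq:admD}, this is at most $-c(\|\nabla R\|_2^2+\|\nabla G\|_2^2)$. By~\eqref{eq:half1}, it is then at most $-c(\|\nabla^2w\|_2^2+\|\nabla P\|_2^2)$.

For $u\in H^2\cap H_0^1(\HH)$, the $H^2$ estimate for the Lam\'e system in the half-plane gives $\|\nabla^2(u-w)\|_2\le C\|f\|_2$. As in Step 1, we find $c_0,C_0>0$ such that the functional
$$
\cR[u,P]=\cQ_\tau[u,P]+c_0\big(\|\nabla^2u\|_2^2+\|\nabla P\|_2^2\big)-C_0\|\cL u-\nabla P\|_2^2
$$
satisfies
\begin{equation}\label{eq:R}
\cR[u,P]\le-c_0\big(\|\nabla^2u\|_2^2+\|\nabla P\|_2^2\big)\quad\text{in }\HH .
\end{equation}
By density,~\eqref{eq:R} holds for all $P\in H^1(\HH)$.

\medskip
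\underline{Step 3: A bounded domain.} The integrand of $\cR$ is a quadratic form in $(\nabla^2u,\nabla P)$ with constant coefficients. It is invariant under rotations, because a rotation multiplies $h[u]$ by a number of modulus one.

Let $\delta>0$. Choose finitely many smooth functions $\phi_j$ with $\sum_j\phi_j^2=1$ on $\overline\Omega$. We require that each $\phi_j$ be supported either inside $\Omega$, or in a ball where, after a rotation, $\Omega=\{y>\varphi(x)\}$ with $|\varphi'|\le\delta$. Set
$$
E=\big(\|u\|_{H^1}+\|P\|_2\big)\big(\|u\|_{H^2}+\|P\|_{H^1}\big).
$$
The Leibniz rule gives $\cR[u,P]\le\sum_j\cR[\phi_ju,\phi_jP]+C_\delta E$.

The interior terms are nonpositive by~\eqref{eq:R}. In a boundary term we make the change of variables $(x,y)\mapsto(x,y-\varphi(x))$ and keep the components of $u$ unchanged. This modifies $\cR[\phi_ju,\phi_jP]$ by at most
$$
C\delta\big(\|\nabla^2(\phi_ju)\|_2^2+\|\nabla(\phi_jP)\|_2^2\big)+C_\delta E .
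$$
If $\delta$ is small, the first part is absorbed by the right-hand side of~\eqref{eq:R}. We fix such a $\delta$ and obtain $\cR[u,P]\le CE$.

Finally, we may assume that $\int P\diff x=0$. The Ne\v cas inequality then gives
$$
\|P\|_2\le C\|\nabla P\|_{H^{-1}}\le C\big(\|\nabla u\|_2+\|f\|_2\big).
$$
With the inequalities of Poincar\'e and Young,
$$
CE\le\frac{c_0}2\big(\|\nabla^2u\|_2^2+\|\nabla P\|_2^2\big)+C\big(\|\nabla u\|_2^2+\|f\|_2^2\big),
$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
Combine Lemma~\ref{lem:squares} and Proposition~\ref{prop:coercive} with the momentum equation $\cL u-\nabla P=\rho\dot u$.
\end{proof}

\section{Estimates for the full system: global regularity}\label{sect:global}

We now control the inertial term in~\eqref{eq:fisher}. The first subsection contains classical material, in the form that we need. The second reduces regularity to bounds at the level of $H^1$, and the last two establish these bounds. We no longer assume that $\nu=1$.

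\subsection{Preliminaries and useful lemmas}

The following local theory is due to Cho and Kim~\cite{CK}. They work in dimension three and allow vacuum. The same proof applies in dimension two, where the result is used for instance in~\cite{Zhong}.

\begin{proposition}\label{prop:local}
For data satisfying~\eqref{eq:data}, there is a unique strong solution on some interval $[0,T]$. The time $T>0$ depends on the data only through an upper bound for
$$
\|\rho_0\|_{W^{1,4}}+\|\rho_0^{-1}\|_\infty+\|P_0\|_{W^{1,4}}+\|u_0\|_{H^2}.
$$
\end{proposition}

The pressure stays positive because $\dot P\ge-\gamma Pd$. We also use the elliptic estimate
\begin{equation}\label{eq:elliptic}
\|\nabla\Phi\|_{W^{1,p}}\le C_p\|\cL\Phi\|_p,\qquad 1<p<\infty,\qquad \Phi=0\text{ on }\p\Omega .
\end{equation}

On the torus we apply a Galilean transformation so that $\int\rho u\diff x=0$. This does not increase the kinetic energy, and it changes no norm of $\rho$, $P$ or $\nabla u$. We also have $\int\rho\dot u\diff x=0$ on the torus. In both geometries, the inequalities of Poincar\'e and Sobolev therefore give
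\begin{equation}\label{eq:poincare}
\|z\|_p\le C_p\big(1+\|\rho/m\|_2\big)\|\nabla z\|_2\qquad\text{for }z\in\{u,\dot u\},\quad p<\infty .
\end{equation}

\begin{lemma}[Balance laws]\label{lem:balance}
The total energy $\int(\frac12\rho|u|^2+\frac{P}{\gamma-1})\diff x$ is conserved, and $P\rho^{-\gamma}$ is nondecreasing along trajectories. Moreover
\begin{equation}\label{eq:balance}
\ddt\int P\rho^{1-\gamma}\diff x=(\gamma-1)\int Q\rho^{1-\gamma}\diff x,\qquad \int H(P(t))\diff x+\int_0^t\cD\diff s\le\cE_0,
\end{equation}
where $\cD=\int P^{\frac1\gamma-1}Q\diff x$.
\end{lemma}

\begin{proof}
The momentum equation gives $\ddt\int\frac12\rho|u|^2=\int(Pd-Q)$, and the pressure equation gives $\ddt\int P=(\gamma-1)\int(Q-Pd)$. This proves the first claim. The material derivative of $P\rho^{-\gamma}$ is $(\gamma-1)Q\rho^{-\gamma}$, which proves the monotonicity and the first part of~\eqref{eq:balance}. Finally $\ddt\int P^{1/\gamma}=\frac{\gamma-1}{\gamma}\cD$, so that $\ddt\int(\frac12\rho|u|^2+H(P))=-\cD$.
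\end{proof}

We apply the inequalities of Ladyzhenskaya and Sobolev to $\sqrt P$. They give
\begin{equation}\label{eq:PLp}
\|P\|_2^2+\|P\|_p\le C\big(1+\cI[P]\big),\qquad p<\infty,
\end{equation}
where $C$ depends on $p$ and on a bound for the total energy.

Following~\cite{SWZ}, we split the velocity as
$$
u=v+w,\qquad \cL w=\nabla P,\qquad \cL v=\rho\dot u .
$$
Here $w$ vanishes on $\p\Omega$, or has zero mean on the torus. Note that $\|\nabla w\|_2\le C\|P\|_2$. We set
$$
\cV=\int\big(\mu|\nabla v|^2+(\mu+\lambda)(\Div v)^2\big)\diff x,\qquad Y=\int\rho|\dot u|^2\diff x .
$$
The next lemma is a version of the two estimates of Hoff~\cite{Hoff95}. It uses no bound on the density.

\begin{lemma}\label{lem:hoff}
With $C$ depending only on $\gamma,\mu,\lambda,\Omega$, we have
\begin{gather}
\ddt\cV+Y\le\int\rho\,|u\cdot\nabla u+\p_tw|^2\diff x,\label{eq:hoff1}\\
\ddt Y+\mu\|\nabla\dot u\|_2^2\le C\big(\|\nabla u\|_2^2+\|P\|_4^2\big)\|\nabla u\|_{H^1}^2,\label{eq:hoff2}\\
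\|\p_tw\|_3\le C\|Pu\|_3+C\|Q-Pd\|_{6/5},\qquad \|\p_tw\|_2\le C\|Pu\|_2+C\|Q-Pd\|_{(H^1)^*}.\label{eq:wt}
\end{gather}
\end{lemma}

\begin{proof}
We have
$$
\ddt\cV=-2\int\cL v\cdot\p_tv\diff x=-2\int\rho\dot u\cdot(\dot u-u\cdot\nabla u-\p_tw)\diff x,
$$
and~\eqref{eq:hoff1} follows from Young's inequality.

Next write $\rho\dot u=\Div\Sigma$ with $\Sigma=2\mu Du+(\lambda d-P)\mathrm{Id}$, and apply $\p_t+\Div(u\,\cdot)$. With summation over repeated indices,
$$
\p_t(\rho\dot u_i)+\Div(\rho u\,\dot u_i)=\p_j\big(\dot\Sigma_{ij}+d\,\Sigma_{ij}-\Sigma_{ik}\p_ku_j\big)=(\cL\dot u)_i+\p_jF_{ij}.
$$
By the pressure equation, $|F|\le C(|\nabla u|^2+P|\nabla u|)$. The identity holds in $L^2_tH^{-1}_x$, and $\dot u\in L^2_tH^1_x$ vanishes on $\p\Omega$. Testing with $\dot u$ gives $\ddt Y+\mu\|\nabla\dot u\|_2^2\le C\|F\|_2^2$. Ladyzhenskaya's inequality then yields~\eqref{eq:hoff2}.

Finally, let $\varphi$ be a smooth vector field, of zero mean on the torus. Solve $\cL\Phi=\varphi$ with $\Phi=0$ on $\p\Omega$. Since $\p_tP=-\Div(Pu)+(\gamma-1)(Q-Pd)$,
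$$
\int\p_tw\cdot\varphi=-\int\p_tP\,\Div\Phi=-\int Pu\cdot\nabla\Div\Phi-(\gamma-1)\int(Q-Pd)\Div\Phi .
$$
We obtain~\eqref{eq:wt} by duality, from~\eqref{eq:elliptic} with $p=3/2$ and $p=2$, and from the embedding $W^{1,3/2}\subset L^6$.
\end{proof}

The last tool is the inequality of Brezis, Gallou\"et and Wainger~\cite{BG,BW}, together with a dual form.

\begin{lemma}[Logarithmic inequalities]\label{lem:log}
For every $N\ge2$,
\begin{gather}
\|\varphi\|_\infty\le C\sqrt{\log N}\,\|\varphi\|_{H^1}+CN^{-1/2}\|\varphi\|_{W^{1,4}},\label{eq:log1}\\
\|z\|_{(H^1)^*}\le C\sqrt{\log N}\,\|z\|_1+CN^{-1}\|z\|_2 .\label{eq:log2}
\end{gather}
\end{lemma}

\begin{proof}
Extend $\varphi$ to $\R^2$ and split it as $\varphi_1+\varphi_2$ by a smooth frequency cutoff at $|\xi|=N$. The low-frequency part satisfies $\|\varphi_1\|_\infty\le C\sqrt{\log N}\|\varphi\|_{H^1}$, by the Cauchy--Schwarz inequality in $\xi$. The high-frequency part satisfies $\|\varphi_2\|_\infty\le CN^{-1/2}\|\varphi\|_{W^{1,4}}$, because $W^{1,4}\subset C^{0,1/2}$. This proves~\eqref{eq:log1}. We also have $\|\varphi_2\|_2\le CN^{-1}\|\varphi\|_{H^1}$, and~\eqref{eq:log2} follows by pairing $z$ with $\varphi_1+\varphi_2$.
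\end{proof}

\subsection{$W^{1,4}$ estimates and continuation}

\begin{proposition}\label{prop:continuation}
The maximal strong solution is global if
\begin{equation}\label{eq:H1}
\sup_{t<T_*}\big(\cI[P]+\|\nabla u\|_2^2\big)+\int_0^{T_*}\cB\diff t<+\infty .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $T_*<+\infty$. In this proof the constants may depend on the solution, but not on $t<T_*$.

By~\eqref{eq:PLp}, the pressure is bounded in $L^p$ for every finite $p$. So is the density, since $\rho\le CP^{1/\gamma}$ by Lemma~\ref{lem:balance}. Estimate~\eqref{eq:hoff2} shows that $Y$ is bounded and that $\nabla\dot u\in L^2(0,T_*;L^2)$. By~\eqref{eq:poincare},
$$
\ell(t):=\|\rho\dot u\|_4\le\|\rho\|_8\|\dot u\|_8\quad\text{belongs to }L^2(0,T_*).
$$

Let $Z=3+\|\nabla P\|_4$. By~\eqref{eq:elliptic},
$$
\|\nabla v\|_{W^{1,4}}\le C\ell,\qquad \|\nabla w\|_{W^{1,4}}\le CZ,\qquad \|\nabla w\|_{H^1}\le C\|\nabla P\|_2 .
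$$
We apply~\eqref{eq:log1} to $P$ and to $\nabla w$ with $N=Z^2$, and find
$$
\|P\|_\infty+\|\nabla u\|_\infty\le C\big(1+\|\nabla P\|_2\big)\sqrt{\log Z}+C\ell .
$$
Equation~\eqref{eq:g} gives $Z'\le C(\|P\|_\infty+\|\nabla u\|_\infty)(Z+\ell)$. Hence
$$
\ddt\log Z\le C\big(1+\|\nabla P\|_2^2+\ell^2\big)\sqrt{\log Z}.
$$
The factor in parentheses is integrable, so $Z$ is bounded.

It follows that $\nabla u\in L^2(0,T_*;W^{1,4})\subset L^2(0,T_*;L^\infty)$. The continuity equation then bounds $\rho$ from above and from below. Its gradient gives
$$
\ddt\|\nabla\rho\|_4\le C\|\nabla u\|_\infty\|\nabla\rho\|_4+C\|\nabla^2u\|_4,
$$
so $\rho$ is bounded in $W^{1,4}$. Finally $\|u\|_{H^2}\le C(\sqrt Y+\|\nabla P\|_2)$ is bounded, by~\eqref{eq:elliptic} and~\eqref{eq:poincare}. Proposition~\ref{prop:local} now extends the solution beyond $T_*$, which is a contradiction.
\end{proof}

\subsection{Global solutions with small energy}

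The right-hand side of~\eqref{eq:fisher} contains $\int\rho^2|\dot u|^2$, whereas~\eqref{eq:hoff1} controls $\int\rho|\dot u|^2$. We have no uniform upper bound on $\rho$ with which to compare them. We show instead that the set where $\rho$ is large has small measure, and we use~\eqref{eq:hoff2} on that set.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For $T<T_*$, let
$$
\cA(T)=\sup_{t\le T}\Big(\cI[P]+m\|\nabla u\|_2^2\Big)+\int_0^T(\cB+mY)\diff t .
$$
This function is continuous and $\cA(0)\le4M$. We will find $K\ge4M$ and $\eps>0$ such that
\begin{equation}\label{eq:bootstrap}
\cA(T)\le2K\quad\text{and}\quad m\,\cE_0\le\eps\qquad\Longrightarrow\qquad\cA(T)\le K .
\end{equation}
By continuity we then have $\cA\le K$ on $[0,T_*)$, and Proposition~\ref{prop:continuation} concludes the proof.

Assume that $\cA(T)\le2K$. Below, $C$ depends only on $M,\gamma,\mu,\lambda,\Omega$. Any further dependence is shown by a subscript, as in $C_K$.

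\medskip
\underline{Step 1: First bounds.} By~\eqref{eq:M}, both $\cE_0$ and the total energy are at most $C$. Let $n=\rho/m$. Lemma~\ref{lem:balance} and~\eqref{eq:M} give
\begin{equation}\label{eq:nP}
n\le MP^{1/\gamma}.
\end{equation}
With~\eqref{eq:PLp} and~\eqref{eq:poincare}, we obtain for $p\le12$
\begin{equation}\label{eq:basic}
\|P\|_p+\|n\|_p\le C_K,\qquad \|u\|_p\le C_K\|\nabla u\|_2,\qquad \|\dot u\|_p\le C_K\|\nabla\dot u\|_2 .
\end{equation}
Since $|Du|^2\le CQ$, the inequalities of Korn and H\"older give
$$
\|\nabla u\|_{3/2}^2\le C\|Du\|_{3/2}^2\le C\|P^{1-\frac1\gamma}\|_3\,\cD\le C\big(1+\cI[P]\big)\cD .
$$
By interpolation between $L^{3/2}$ and $H^1$, for every $\eta>0$,
\begin{equation}\label{eq:interp}
\|\nabla u\|_4^2\le\eta\,\cB+C_\eta\big(1+\cI[P]\big)\cD .
\end{equation}

\medskip
\underline{Step 2: The acceleration.} We have $\|Q-Pd\|_{6/5}\le C\|\nabla u\|_2(\|\nabla u\|_3+\|P\|_3)$. By~\eqref{eq:wt} and~\eqref{eq:basic}, the right-hand side of~\eqref{eq:hoff1} is therefore at most
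$$
Cm\|n\|_3\big(\|u\|_{12}^2\|\nabla u\|_4^2+\|\p_tw\|_3^2\big)\le C_K\,m\big(1+\|\nabla u\|_2^2\big)\|\nabla u\|_4^2\le C_K\|\nabla u\|_4^2 .
$$
Also $m\cV(0)\le Cm(\|\nabla u_0\|_2^2+\|P_0\|_2^2)\le C$. We multiply~\eqref{eq:hoff1} by $m$ and integrate. By~\eqref{eq:interp} and~\eqref{eq:balance},
$$
\sup_{t\le T}m\cV+\int_0^TmY\diff t\le C+C_K\eta+C_{K,\eta}\,m\,\cE_0 .
$$
We choose first $\eta$ and then $\eps$ small, depending on $K$. This gives
\begin{equation}\label{eq:step2}
\sup_{t\le T}m\cV+\int_0^TmY\diff t\le C .
\end{equation}

Next let $\sigma(t)=\min\{t,1\}$. We multiply~\eqref{eq:hoff2} by $m\sigma$ and integrate. Since $m(\|\nabla u\|_2^2+\|P\|_4^2)\le C_K$,
\begin{equation}\label{eq:step2b}
m\int_0^T\sigma\|\nabla\dot u\|_2^2\diff t\le C\int_0^TmY\diff t+C_K\int_0^T\cB\diff t\le C_K .
\end{equation}

\medskip
\underline{Step 3: The set where the density is large.} Let $U_t=\{x\in\Omega:n(t,x)>2M\}$. By~\eqref{eq:nP} we have $P>2$ on $U_t$, so~\eqref{eq:balance} gives
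$$
|U_t|\le\cE_0/H(2).
$$
This set is also small for short times. Let $X_t$ be the flow of $u$. Since $n(0)\le M$, every point $x$ with $X_t(x)\in U_t$ satisfies $\int_0^t|d(s,X_s(x))|\diff s\ge\log2$. The flow maps $n(0)\diff x$ to $n(s)\diff x$. By the inequalities of Chebyshev and Minkowski,
$$
|U_t|\le\int_{U_t}n\diff x\le C\bigg(\int_0^t\Big(\int n\,|d|^{12}\diff x\Big)^{1/12}\diff s\bigg)^{12}\le C_K\Big(\int_0^t\|\nabla u\|_{H^1}\diff s\Big)^{12}\le C_K\,t^6 .
$$
Together with $\cE_0\le C$, the two bounds give $|U_t|\le C_K\cE_0^{1/3}\sigma^4$.

We now split $\|\rho\dot u\|_2^2$ between $U_t$ and its complement. By~\eqref{eq:basic},
$$
\|\rho\dot u\|_2^2\le2M\,mY+m^2|U_t|^{1/4}\|n\|_8^2\|\dot u\|_4^2\le2M\,mY+C_K\,m^2\cE_0^{1/12}\sigma\|\nabla\dot u\|_2^2 .
$$
We integrate and use~\eqref{eq:step2},~\eqref{eq:step2b} and $m\le M$. After reducing $\eps$ once more,
\begin{equation}\label{eq:step3}
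\int_0^T\|\rho\dot u\|_2^2\diff t\le C+C_K(m\,\cE_0)^{1/12}\le C .
\end{equation}

\medskip
\underline{Step 4: The Fisher information.} We bound the last term of~\eqref{eq:fisher} by~\eqref{eq:interp}, with a value of $\eta$ that does not depend on $K$. This gives
$$
\ddt\cI[P]+\frac c2\,\cB\le C\|\rho\dot u\|_2^2+C\big(1+\cI[P]\big)\cD .
$$
We know that $\int_0^T\cD\diff t\le\cE_0\le C$. Gronwall's lemma and~\eqref{eq:step3} therefore yield
$$
\sup_{t\le T}\cI[P]+\int_0^T\cB\diff t\le C .
$$
By~\eqref{eq:step2} and~\eqref{eq:PLp}, we also have $m\|\nabla u\|_2^2\le Cm(\cV+\|P\|_2^2)\le C$.

Altogether $\cA(T)\le C_1$, where $C_1$ does not depend on $K$, provided that $\eps$ is small in terms of $K$. We take $K=\max\{C_1,4M\}$ and then fix $\eps$. This proves~\eqref{eq:bootstrap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:visc}]
Any data satisfying~\eqref{eq:data} satisfy~\eqref{eq:M} for some $M$. Let $(\rho,u,P)$ solve the system with viscosities $(N\mu,N\lambda)$, where $N\ge1$. Then
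$$
\tilde\rho(t,x)=N^{-2}\rho(Nt,x),\qquad \tilde u(t,x)=Nu(Nt,x),\qquad \tilde P(t,x)=P(Nt,x)
$$
solves the system with viscosities $(\mu,\lambda)$. The new data satisfy~\eqref{eq:M} with the same $M$. They have the same relative energy, and their mass is $m/N^2$. Theorem~\ref{thm:global} applies as soon as $N^2\ge m\,\cE_0/\eps$.
\end{proof}

\subsection{Singularities for large data}

For large data the inertial terms are critical up to a logarithm. We close the estimates with a logarithmic Gronwall argument, as Desjardins~\cite{Des} did for barotropic flows.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $T_*<+\infty$ and that $\rho$ and $\rho^{-1}$ are bounded on $[0,T_*)$. The constants may now depend on these bounds and on the data.

\medskip
\underline{Step 1: The viscous dissipation.} The conservation of energy bounds $\|u\|_2$ and $\|P\|_1$, and hence $\int P\rho^{1-\gamma}\diff x$. Moreover $\int Q\diff x\ge\mu\|\nabla u\|_2^2$. The first identity in~\eqref{eq:balance} therefore gives
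\begin{equation}\label{eq:diss}
\int_0^{T_*}\|\nabla u\|_2^2\diff t<+\infty .
\end{equation}

\medskip
\underline{Step 2: A differential inequality.} We have $\|\rho\dot u\|_2^2\le CY$. Let $\cF=3+\cI[P]+\Lambda\cV$, where $\Lambda$ is a large constant. Set $\Psi=|\nabla u|+P$ and $z=Q-Pd$. By~\eqref{eq:fisher},~\eqref{eq:hoff1} and~\eqref{eq:wt},
\begin{equation}\label{eq:F}
\ddt\cF+c\,\cB\le C\|\nabla u\|_2^2+C\|u\Psi\|_2^2+C\|z\|_{(H^1)^*}^2 .
\end{equation}
By~\eqref{eq:PLp} we have $\|\Psi\|_2^2\le C\cF$ and $\|\Psi\|_{H^1}^2\le C(\cB+\cF)$. Ladyzhenskaya's inequality and~\eqref{eq:poincare} give, for every $\eta>0$,
$$
\|u\Psi\|_2^2\le\|u\|_4^2\|\Psi\|_4^2\le C\|\nabla u\|_2\sqrt{\cF}\sqrt{\cB+\cF}\le\eta(\cB+\cF)+C_\eta\|\nabla u\|_2^2\,\cF .
$$

Since $|z|\le C|\nabla u|\Psi$, we have $\|z\|_1^2\le C\|\nabla u\|_2^2\,\cF$ and $\|z\|_2\le C(\cB+\cF)$. Inequality~\eqref{eq:log2} with $N=\cB+\cF$ yields
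$$
\|z\|_{(H^1)^*}^2\le C\|\nabla u\|_2^2\,\cF\log(\cB+\cF)+C .
$$
We now use the elementary bound $a\log b\le\eta b+a\log(a/\eta)$, with $a=\|\nabla u\|_2^2\,\cF\le C\cF^2$ and $b=\cB+\cF$. For $\eta$ small, the terms containing $\cB$ are absorbed by the left-hand side of~\eqref{eq:F}. We are left with
$$
\ddt\cF+\frac c2\,\cB\le C\big(1+\|\nabla u\|_2^2\big)\,\cF\log\cF .
$$

\medskip
\underline{Step 3: Conclusion.} By~\eqref{eq:diss}, the function $\log\log\cF$ is bounded on $[0,T_*)$. Hence $\cF$ is bounded and $\cB$ is integrable, which is~\eqref{eq:H1}. Proposition~\ref{prop:continuation} gives $T_*=+\infty$, a contradiction.
\end{proof}

\end{document}
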